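# A short derivation of the highest weight representations of the quantum algebra $U_h(A_\infty)$

Claude

*Autonomous unpublished manuscript*

Running title: Representations of $U_h(A_\infty)$ via Gel'fand–Zetlin operators

**Abstract.** A short, self-contained proof is given of the theorem of Palev and Stoilova that explicit formulas in the central basis define irreducible highest weight representations of $U_h(a_\infty)$, and that those of finite signature extend to restricted representations of $U_h(A_\infty)$. After conjugation by one diagonal operator, the raising and lowering generators become $q$-commutators of neighbouring Gel'fand–Zetlin operators. The Cartan relations then reduce to a single partial fraction expansion, and the Serre relations follow from them by taking a trace.

## 1. INTRODUCTION

We give a new proof of the main result of Palev and Stoilova [10] on the algebra $U_h(A_\infty)$ of Levendorskii and Soibelman [6]. The result concerns signatures $\{M\}=\{M_i\}_{i\in\mathbf Z}$, with $M_i\in\mathbf C[h]$, and the two conditions:

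(a) $M_i-M_j\in\mathbf Z_+$ whenever $i<j$;

(b) for some $m\le n$, $M_i=M_m$ for all $i\le m$ and $M_i=M_n$ for all $i\ge n$.

Under (a), explicit formulas define irreducible highest weight representations of the subalgebra $U_h(a_\infty)$. If (b) also holds, one of them extends to a restricted representation of $U_h(A_\infty)$.

The undeformed formulas were derived by Palev [8] from those of Gel'fand and Zetlin [1], by renumbering the rows and columns of infinite matrices. As noted in Ref. [9], this renumbering does not define an isomorphism of the deformed algebras. In Ref. [10] the deformed formulas are therefore substituted into each defining relation. This leads to two double-sum identities, four single-sum identities and three more identities for the Serre relations. Irreducibility is deduced from the undeformed case.

Our observation is that the renumbering does have a deformed substitute, Eq. (13) below. With it, the only summation needed is the one for the ordinary Gel'fand–Zetlin operators, and no Serre relation has to be checked on the basis.

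We have not met (13) in the literature. The other ingredients are known in some form:

- The deformed Gel'fand–Zetlin operators are due to Jimbo [4]; see also [12]. Matrix elements for $U_q[gl(n)]$ are studied further in [2], [3].
- The use of residues for such $q$-identities comes from [11] and [10].
- The $q$-commutators are root vectors of Lusztig's type, and their relations reflect his braid group action [7].
- That integrability forces the Serre relations is proved in Appendix B of [5]. We use an elementary variant.

All that we need of these is proved below. Only the definitions of the two algebras are taken from earlier work.

Section 2 treats $U_h(a_\infty)$ and Section 3 treats $U_h(A_\infty)$. The defining relations are verified, in full, in the Appendix. The notation is as follows:

$\mathbf N$, $\mathbf Z_+$ – the positive and the non-negative integers;

$\theta(i)=1$ for $i\ge0$, and $\theta(i)=0$ for $i<0$;

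$q=e^{h/2}$, $\quad [x]=(q^x-q^{-x})/(q-q^{-1})$, $\quad [x,y]=xy-yx$;

$(M'|A|M)$ – the coefficient of the basis vector $|M')$ in $A|M)$;

$A^T$ – the transpose of $A$ in this basis.

## 2. REPRESENTATIONS OF THE ALGEBRA $U_h(a_\infty)$

The algebra $U_h(a_\infty)$ is the $h$-adically complete $\mathbf C[[h]]$-algebra with generators $e_i,f_i,h_i$ $(i\in\mathbf Z)$, a central generator $c$, and the following relations.

1. Cartan relations:
$$[h_i,h_j]=0,\quad [h_i,e_j]=(\delta_{ij}-\delta_{i,j+1})e_j,\quad [h_i,f_j]=-(\delta_{ij}-\delta_{i,j+1})f_j,\tag{1a}$$
$$[e_i,f_j]=\delta_{ij}\,[h_i-h_{i+1}+\delta_{i0}c].\tag{1b}$$

2. Serre relations:
$$[e_i,e_j]=0\ \ (|i-j|>1),\qquad e_i^2e_j-[2]e_ie_je_i+e_je_i^2=0\ \ (|i-j|=1),\tag2$$
$$[f_i,f_j]=0\ \ (|i-j|>1),\qquad f_i^2f_j-[2]f_if_jf_i+f_jf_i^2=0\ \ (|i-j|=1).\tag3$$

Every element can be written as $\sum_{k\ge0}h^ku_k$, where $u_k$ is a finite sum of *terms*
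$$c^l\,\mathcal F_\alpha\,\prod_i h_i^{\gamma_i}\;\mathcal E_\beta .\tag4$$
Here $\alpha,\beta,\gamma$ are finitely supported sequences in $\mathbf Z_+$. The factor $\mathcal F_\alpha$ is a linear combination of words containing each $f_i$ exactly $\alpha_i$ times, and $\mathcal E_\beta$ is formed in the same way from the $e_i$.

Fix a signature satisfying (a), and $\xi_0,\xi_1\in\mathbf C[h]$. Consider triangular arrays whose row $p\in\mathbf N$ consists of $p$ entries $M_{ip}\in M_0+\mathbf Z$, with $-\lfloor p/2\rfloor\le i\le\lceil p/2\rceil-1$. Call row $p$ *frozen* if $M_{ip}=M_i$ for all these $i$. We number the entries of a row from left to right and centre them:
$$x_{ap}=M_{ip}-M_0-a+\tfrac{p+1}2,\qquad a=i+1+\lfloor p/2\rfloor=1,\dots,p.\tag5$$
Thus $x_{ap}\in\mathbf Z$ for odd $p$ and $x_{ap}\in\mathbf Z+\frac12$ for even $p$. The array is a *$C$-pattern* $|M)$ if all but finitely many rows are frozen and
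$$x_{a,p+1}>x_{ap}>x_{a+1,p+1}\qquad(1\le a\le p).\tag6$$
These are the usual betweenness conditions.

Let $V=V(\{M\};\xi_0,\xi_1)$ be the $h$-adic completion of the free $\mathbf C[[h]]$-module on the patterns. Let $V_N$ be the span of the finitely many patterns whose rows $p\ge N$ are all frozen. In particular, $V_1$ is spanned by the completely frozen pattern $|\hat M)$.

When $p$ is fixed, we write $w_k,x_k,y_k,z_k$ for the centred entries of rows $p-1,p,p+1,p+2$. Row $0$ is empty. Denote by $|M)_a$ the array obtained by raising $x_a$ by $1$, and by $|M)_a^b$ the array obtained by raising both $x_a$ and $y_b$ by $1$. For $p\ge1$ set
$$H_p|M)=\Big(\sum_kx_k-\sum_kw_k\Big)|M),\tag7$$

$$X_p|M)=\sum_a\left|\frac{\prod_k[w_k-x_a-\frac12]\,\prod_k[y_k-x_a-\frac12]}{\prod_{k\ne a}[x_k-x_a][x_k-x_a-1]}\right|^{1/2}|M)_a,\tag8$$

$$\begin{aligned}Y_p|M)=\sum_{a,b}\operatorname{sgn}(y_b-x_a)&\left|\frac{\prod_k[w_k-x_a-\frac12]\,\prod_{k\ne b}[y_k-x_a-\frac12]}{\prod_{k\ne a}[x_k-x_a][x_k-x_a-1]}\right|^{1/2}\\ \times&\left|\frac{\prod_{k\ne a}[x_k-y_b-\frac12]\,\prod_k[z_k-y_b-\frac12]}{\prod_{k\ne b}[y_k-y_b][y_k-y_b-1]}\right|^{1/2}|M)_a^b .\end{aligned}\tag9$$

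Summands whose array is not a pattern are omitted. In the remaining summands every bracket has a non-zero integer argument, by (6). We put $|[j]|=[|j|]$ and take the square root with positive constant term. The $X_p$ are the deformed Gel'fand–Zetlin operators.

With $Y_0=X_1$, the transformation relations are
$$\begin{gathered}\rho(e_k)=Y_{2k+1},\quad\rho(f_k)=Y_{2k+1}^T,\quad\rho(f_{-k-1})=Y_{2k},\quad\rho(e_{-k-1})=Y_{2k}^T\quad(k\in\mathbf Z_+),\\ \rho(h_i)=H_{2|i|+\theta(i)}+M_0-\xi_{\theta(i-1)},\qquad\rho(c)=\xi_0-\xi_1 .\end{gathered}\tag{10}$$

These are exactly Eqs. (19)–(22) of Ref. [10]. The variable $L_{ip}=M_{ip}-i$ used there is $x_{ap}+M_0$ for odd $p$ and $x_{ap}+M_0+\frac12$ for even $p$. The sign $-S(j,l;\nu)$ used there is $+$ precisely when $b\le a$, so it equals $\operatorname{sgn}(y_b-x_a)$. The lowering formulas there are the transposes of the raising ones. Finally, the minus sign under the root in Ref. [10] has the same effect as our modulus: the denominators in (9) are positive, and the two numerators together contain $4p-2a-2b+3$ negative brackets.

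**Proposition 1.** *The operators (10) satisfy the relations (1)–(3).*

The proof rests on two identities. The first is
$$[X_p,X_s^T]=\delta_{ps}[K_p],\qquad K_p=H_p-H_{p+1}\qquad(p,s\ge1).\tag{11}$$
To state the second, put $X_0=[H_1]$ and define a diagonal operator $G$ by
$$G|M)=q^{g(M)}|M),\qquad g(M)=\frac12\sum_{p\ge1}(-1)^p\sum_{a=1}^p\big(x_{ap}^2-\hat x_{ap}^2\big).\tag{12}$$
Here $\hat x_{ap}$ are the entries of $|\hat M)$, so the sum is finite. Then for every $p\ge0$, with $Q=q^{(-1)^p}$,
$$\begin{aligned}GY_pG^{-1}&=Q^{-1/2}X_pX_{p+1}-Q^{1/2}X_{p+1}X_p,\\ GY_p^TG^{-1}&=Q^{1/2}X_{p+1}^TX_p^T-Q^{-1/2}X_p^TX_{p+1}^T.\end{aligned}\tag{13}$$
In the Appendix we prove (11) and (13), and deduce Proposition 1 from them.

By Proposition 1, $\rho$ extends to a $\mathbf C[[h]]$-linear, hence $h$-adically continuous, representation of $U_h(a_\infty)$ in $V$. Over $\mathbf C[[h]]$ the submodules $h^kV$ are always present. Irreducibility means that there are no other non-zero ones.

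**Proposition 2.** *$V$ is a highest weight module with highest weight vector $|\hat M)$. The module $V/hV$ is simple, and every non-zero submodule of $V$ is one of the $h^kV$.*

*Proof.* For $i\ge0$, the highest row changed by $\rho(e_i)$ is the even row $p=2i+2$, in which an entry is raised. For $i<0$ it is the odd row $p=2|i|-1$, in which an entry is lowered. If rows $p$ and $p+1$ are frozen, then $x_a=y_a-\frac12$ for even $p$ and $x_a=y_{a+1}+\frac12$ for odd $p$. In both cases (6) forbids the move. Hence
$$\rho(e_i)V_N\subset V_N\ \text{ for all }i,\qquad\rho(e_i)V_N=0\ \text{ for }|i|\ge N,\tag{14}$$
and all $\rho(e_i)$ annihilate $|\hat M)$. Also $\rho(h_i)|\hat M)=(M_i-\xi_{\theta(i-1)})|\hat M)$.

Now put $h=0$, and let $W\neq0$ be a submodule of $V/hV$. By (13) and (11), $Y_p=[X_p,X_{p+1}]$ and $X_{p+1}=[X_p^T,Y_p]$ for $p\ge1$. Since $X_1=Y_0$, it follows by induction that $W$ is invariant under all $X_p$ and $X_p^T$. It suffices to show that $\bar V_N=V_N/hV_N$ is irreducible under $X_p,X_p^T$ $(p<N)$. For then $W\supset\bar V_N$ for all large $N$.

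Call row $p$ *maximal* if $x_a=y_a-\frac12$ for all $a$. Exactly one pattern $|M^+)$ in $\bar V_N$ has all rows $p<N$ maximal. We claim that a vector $v\in\bar V_N$ annihilated by $X_1,\dots,X_{N-1}$ is a multiple of $|M^+)$.

Suppose not. Take the least $p<N$ such that row $p$ is not maximal in some pattern $|M)$ occurring in $v$. In this pattern take the least $a$ with $x_a<y_a-\frac12$. If $a>1$, then $w_{a-1}=y_{a-1}-1\ge y_a$. So $|M)_a$ is a pattern.

Any pattern of $v$ which contributes to $|M)_a$ in $X_pv$ agrees with $|M)$ outside row $p$, and has the same sum in row $p$. Its row $p-1$ is maximal, and so determines the first $p-1$ entries of row $p$. This pattern is therefore $|M)$ itself. Thus $X_pv\neq0$, a contradiction.

The $X_p$ increase the sum of the entries, so every non-zero invariant subspace of $\bar V_N$ contains a non-zero vector annihilated by all of them. It therefore contains $|M^+)$. Its orthogonal complement, for the bilinear form in which the patterns are orthonormal, is also invariant. The complement does not contain $|M^+)$, so it is zero. This proves that $V/hV$ is simple.

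Finally, let $v\in V\setminus hV$ and $v'\in V$. By simplicity we can choose successively polynomials $u_0,u_1,\dots$ in the generators such that
$$\rho(u_0+\dots+h^ku_k)v\equiv v'\pmod{h^{k+1}}.$$
Then $\rho(\sum h^ku_k)v=v'$, so $v$ generates $V$. Hence a submodule contained in $h^kV$ but not in $h^{k+1}V$ equals $h^kV$. $\square$

## 3. REPRESENTATIONS OF THE ALGEBRA $U_h(A_\infty)$

Consider series $u=\sum_kh^ku_k$ in which $u_k$ may be an infinite sum of terms (4). We require that $l$ be bounded for each $k$, and that finitely many terms occur for each $(l,\alpha,\beta,\gamma)$.

For a term (4), split the set $\{i\mid\alpha_i\ne0\text{ or }\gamma_i\ne0\}$ into maximal intervals of consecutive integers, its *components*. Let $Int(u,k,i)$ be the set of all components that contain $i$ and come from terms of $u_k$. The *truncation* $u(r)$ is obtained by setting $e_i=f_i=0$ for $|i|\ge r$, and $h_i=0$ for $i\le-r$ or $i>r$.

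**Definition 1.** [6] *The series $u$ belongs to $U_h(A_\infty)$ if*

*(i) all sets $Int(u,k,i)$ are finite;*

*(ii) $u(r)\in U_h(a_\infty)$ for all $r$, i.e., only finitely many terms of each $u_k$ survive in $u(r)$.*

Series are multiplied term by term, and the products are brought back to the form (4) by the Cartan relations. Precisely, for each $r$,
$$(uu')(r)=\lim_{s\to\infty}\big(u(s)u'(s)\big)(r)\tag{15}$$
in the $h$-adic topology. We regard (15) as part of the definition, and use no other property of the product.

**Definition 2.** *The module $V$ has finite signature if (b) holds and $\xi_0=M_m$, $\xi_1=M_n$.*

Assume that $V$ has finite signature, and put $r_N=\max\{N,|m|,|n|\}+1$.

**Proposition 3.** *If $|i|\ge r_N$, then $\rho(e_i)$, $\rho(f_i)$ and $\rho(h_i)$ annihilate $V_N$.*

*Proof.* For $e_i$ this is (14). If $|j|\ge r_N-1$, then $\rho(h_j)$ involves only frozen rows, and acts on $V_N$ as $M_j-\xi_{\theta(j-1)}=0$. So (1b) gives $\rho(e_i)\rho(f_i)|M)=0$ for every pattern in $V_N$. Since $\rho(e_i)=\rho(f_i)^T$, the element $(M|\rho(e_i)\rho(f_i)|M)$ is the sum of the squares of the coefficients of $\rho(f_i)|M)$. These are real power series, so they all vanish. $\square$

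**Proposition 4.** *For $u\in U_h(A_\infty)$ and each $k$, only finitely many terms of $u_k$ act non-trivially on a given pattern. The formula*
$$\rho(u)v=\lim_{s\to\infty}\rho(u(s))v\qquad(v\in V)\tag{16}$$
*extends $\rho$ to an irreducible highest weight representation of $U_h(A_\infty)$.*

*Proof.* Fix $N$, put $r=r_N$, and call an index $i$, or a generator with that index, *far* if $|i|\ge r$. The space $V_N$ is invariant under all $e_i$ and $h_i$, and is annihilated by the far generators. Hence:

$(*)$ a term (4) annihilates $V_N$ if $\mathcal E_\beta$ or $\prod h_i^{\gamma_i}$ contains a far generator.

Fix $k$. By (i) there is an $s\ge r$ such that all intervals in the sets $Int(u,k,i)$, $|i|<r$, lie strictly between $-s$ and $s$. Consider a term of $u_k$ which disappears in $u(s)$ and is not covered by $(*)$. Its factor $\mathcal F_\alpha$ contains some $f_j$ with $|j|\ge s$. The component of $j$ then consists of far indices only. The letters of $\mathcal F_\alpha$ from this component commute with its other letters, so they can be moved to its right end. Therefore this term annihilates $V_N$ too.

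By (ii), only finitely many terms of $u_k$ remain. Thus the limit (16) exists on patterns. It exists on all of $V$, because modulo any power of $h$ a vector involves finitely many patterns. The resulting map is $\mathbf C[[h]]$-linear and agrees with $\rho$ on $U_h(a_\infty)$.

To prove multiplicativity, let $|M),|M')$ be patterns in $V_N$. If $\mathcal F_\alpha$ contains a far generator, then $\rho(\mathcal F_\alpha)^T$ is a combination of words in the $\rho(e_i)$ containing a far generator, and so annihilates $|M')$. Together with $(*)$ this gives, with the same $r$ for every $u$,
$$(M'|\rho(u)|M)=(M'|\rho(u(r))|M).$$
Apply this to $uu'$ and to $u(s)u'(s)$, and use (15):
$$(M'|\rho(uu')|M)=\lim_{s\to\infty}(M'|\rho(u(s))\rho(u'(s))|M)=(M'|\rho(u)\rho(u')|M).$$
Since $N$ is arbitrary, $\rho$ is a homomorphism. The remaining assertions follow from Proposition 2. $\square$

**Corollary 1.** *The representation (16) is restricted. That is, if $v=\sum h^kv_k$, where each $v_k$ is a finite combination of patterns, then for each $k$ there is an $r$ such that:*

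1. *$\rho(\mathcal E_\beta)v_k=0$ if $\beta_i\ne0$ for some $|i|\ge r$;*
2. *$\rho(\mathcal F_\alpha)v_k=0$ if $\alpha\neq0$ is supported in $i\le-r$ or in $i\ge r$;*
3. *$\rho(h_i)v_k=0$ if $|i|\ge r$.*

*Proof.* Choose $N$ with $v_k\in V_N$, take $r=r_N$, and use (14) and Proposition 3. $\square$

We close with three remarks.

First, two finite-signature modules are equivalent if and only if $M^1_i-M^2_i$ does not depend on $i$. Indeed, a common shift of the signature does not change (10). Conversely, $|\hat M)$ generates $V$, so by (4) its weight is the highest of all weights and is an invariant of $V$. This weight determines $M_i-M_{i+1}$, the eigenvalue of $h_i-h_{i+1}+\delta_{i0}c$. The inequivalence statement in the introduction of Ref. [10] should thus be read modulo a common shift.

Second, finite signature is necessary for (16). The series $\sum_{i>0}h_i$ and $\sum_{i\le0}h_i$ belong to $U_h(A_\infty)$. They converge on $|\hat M)$ only if $M_i-\xi_{\theta(i-1)}\to0$ as $|i|\to\infty$. By (a), these differences must then vanish for large $|i|$.

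Third, $h$ may be given a complex value outside $i\pi\mathbf Q$. Up to sign, the matrix elements (8), (9) are monomials in the functions $[j]^{\pm1/2}$, $j\in\mathbf N$. Analytic continuation from $h>0$ along a path avoiding $i\pi\mathbf Q$ preserves all our identities and keeps these elements non-zero. The finiteness arguments of this section are unaffected. In the proof of irreducibility one replaces $W$ by $GW$, which is invariant under the $H_p$ and the right-hand sides of (13). For $p=0$ the latter are $X_1$ and $X_1^T$, up to invertible functions of $H_1$. The other $X_p,X_p^T$ are recovered from the first formula in (A6) and from its transpose with $Q$ replaced by $Q^{-1}$.

## Appendix

We prove (11), (13) and Proposition 1.

The relations (1a) are clear, since $X_p$ raises $H_p$ by $1$, lowers $H_{p+1}$ by $1$, and commutes with the other $H_s$. The parameters $M_0,\xi_0,\xi_1$ cancel in (1b). Each matrix element of each remaining relation is then an identity among finitely many real analytic functions of $h$. So we may assume that $h$ is a positive real number.

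We shall use the elementary identities
$$[j-1]-[2][j]+[j+1]=0,\qquad[j]-Q[j-1]=Q^{1-j}\quad(Q=q^{\pm1}).\tag{A1}$$

**1. The Serre relations follow from the Cartan relations.** Let $E_1,E_2$ be real square matrices, $F_i=E_i^T$, and let $D_1,D_2$ be real diagonal matrices. Suppose that, for $\kappa=0$ or $\kappa=1$,
$$[D_i,E_i]=2E_i,\qquad[D_i,E_j]=-\kappa E_j\ \ (i\ne j),\qquad[E_i,F_j]=\delta_{ij}[D_i].$$
Put $S=[E_1,E_2]$ if $\kappa=0$, and $S=E_1^2E_2-[2]E_1E_2E_1+E_2E_1^2$ if $\kappa=1$. We claim that $S=0$.

First, $S$ commutes with $F_1$ and $F_2$. This is immediate for $\kappa=0$. For $\kappa=1$ it follows from (A1), since
$$\begin{aligned}{}[S,F_2]&=E_1^2\big([D_2]-[2][D_2-1]+[D_2-2]\big),\\ [S,F_1]&=E_1E_2\big([D_1-1]-[2][D_1]+[D_1+1]\big)+E_2E_1\big([D_1]-[2][D_1+1]+[D_1+2]\big).\end{aligned}$$
Hence $S$ commutes with $S^T$, which is a polynomial in $F_1,F_2$. As $[D_1,S]=(2+\kappa)S$,
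$$(2+\kappa)\operatorname{tr}(SS^T)=\operatorname{tr}\big([D_1,S]S^T\big)=\operatorname{tr}\big(D_1[S,S^T]\big)=0.$$
So $S=0$.

This applies to our operators, because any two of them and their transposes preserve the finite-dimensional space $V_N$ for all large $N$.

**2. Proof of (11).** Consider first a matrix element between different patterns $|M)$ and $|M')$. We may assume that $|M')$ arises by raising one entry $\zeta$ and lowering another entry $\eta$. The two products in the commutator perform these steps in the two possible orders.

In either order, $\zeta-\eta$ takes the same three successive values $\delta,\delta+1,\delta+2$. Both intermediate arrays are therefore patterns: an inequality (6) involving only one of $\zeta,\eta$ holds in $|M)$ or in $|M')$, and one involving both holds because $\delta+1$ lies between $\delta$ and $\delta+2$.

Brackets involving only one of $\zeta,\eta$ are the same in both orders. Now consider a step that takes $\zeta-\eta$ from $j$ to $j+1$. By (8), the brackets involving both entries contribute $|[j+\frac12]|^{1/2}$ if the entries lie in adjacent rows, $|[j][j+1]|^{-1/2}$ if they lie in the same row, and $1$ otherwise. This does not depend on which entry moves. So the two products have the same matrix element.

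It remains to compute the diagonal elements for $s=p$. Put
$$R(t)=\frac{\prod_k[t-w_k]\,\prod_k[t-y_k]}{\prod_k[t-x_k-\frac12][t-x_k+\frac12]}.$$
There are $2p$ brackets above and $2p$ below. Hence $R$ is a rational function of $q^{2t}$, and $R(t)\to q^{\pm\sigma}$ as $t\to\pm\infty$, where $\sigma=2\sum x_k-\sum w_k-\sum y_k$ is the eigenvalue of $K_p$.

The move $x_a\to x_a\pm1$ is allowed exactly when its midpoint $\tau=x_a\pm\frac12$ is none of the $w_k,y_k$. If the denominator has a double zero $x_a+\frac12=x_{a-1}-\frac12$, then (6) forces both $w_{a-1}$ and $y_a$ to equal this point, and the zero cancels. So the poles of $R$ are simple, and are exactly the midpoints of the allowed moves.

Let $R_\tau=\lim_{t\to\tau}[t-\tau]R(t)$. By (8), $|R_\tau|$ is the square of the coefficient of the corresponding move. At $\tau=x_a\pm\frac12$ the numerator has $2a-1$ negative brackets. The remaining denominator is $[\pm1]$ times positive products $[j][j+1]$. Thus $R_\tau<0$ for raising and $R_\tau>0$ for lowering, and
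$$(M|[X_p,X_p^T]|M)=\sum_\tau R_\tau .$$
The function
$$R(t)-\sum_\tau R_\tau\,\frac{q^{t-\tau}+q^{\tau-t}}{2[t-\tau]}$$
is rational in $q^{2t}$ and has no poles, even at $0$ and $\infty$. So it is constant. Comparing its limits at $t=\pm\infty$ gives $\sum_\tau R_\tau=[\sigma]$. This proves (11).

**3. Further relations among the $X_p$.** For $p\ge1$ the operator $X_p$ changes only row $p$, and its coefficients depend only on rows $p-1,p,p+1$. The operator $X_0$ is a function of row $1$. Hence
$$[X_p,X_s]=[X_p,X_s^T]=0\qquad(p\ge0,\ s\ge p+2).\tag{A2}$$
Moreover,
$$X_p^2X_s-[2]X_pX_sX_p+X_sX_p^2=0\qquad(p\ge1,\ s=p\pm1).\tag{A3}$$
For $s\ge1$ this follows from (11) and step 1. For $s=0$ the left-hand side is $X_1^2([H_1]-[2][H_1+1]+[H_1+2])=0$.

**4. Proof of (13).** Let $p\ge1$. The operators $Y_p$, $X_pX_{p+1}$ and $X_{p+1}X_p$ can connect $|M)$ only with patterns of the form $|M')=|M)_a^b$. Put $d=y_b-x_a\in\mathbf Z+\frac12$. We claim that
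$$\begin{aligned}(M'|X_pX_{p+1}|M)&=[d+\tfrac12]\,(M'|Y_p|M),\\ (M'|X_{p+1}X_p|M)&=[d-\tfrac12]\,(M'|Y_p|M).\end{aligned}\tag{A4}$$

In the first product $y_b$ is raised first. The only inequality that the intermediate array can violate is the one between $x_a$ and $y_b$. This happens exactly when $d=-\frac12$, and then both sides vanish. Otherwise the two coefficients (8) contain all the brackets of (9) and just two more, $[x_a-y_b-\frac12]$ and $[(y_b+1)-x_a-\frac12]$. These contribute $|[d+\frac12]|=\operatorname{sgn}(d)[d+\frac12]$, which proves the first formula. The second is obtained in the same way, with $d-\frac12$ in place of $d+\frac12$.

For $p=0$, where $|M')$ arises by raising $x_{11}$, the formulas (A4) hold with $d=x_{11}+\frac12$, by the definition of $X_0$.

In all cases (12) gives $g(M')-g(M)=-(-1)^pd$. So conjugation by $G^{\pm1}$ multiplies $(M'|Y_p|M)$ by $Q^{\mp d}$. By (A1),
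$$Q^{\mp1/2}[d+\tfrac12]-Q^{\pm1/2}[d-\tfrac12]=Q^{\mp d}.$$
With the upper signs this is the first formula in (13). With the lower signs it gives a formula for $G^{-1}Y_pG$, whose transpose is the second.

**5. The relations (1b).** By (10) and transposition, these amount to
$$[Y_0,Y_0^T]=[K_1],\qquad[Y_p,Y_p^T]=[K_p+K_{p+1}]\quad(p\ge1),\tag{A5}$$
together with, for $s>p\ge0$,
$$[Y_p,Y_s]=0\ \ (s-p\text{ odd}),\qquad[Y_p,Y_s^T]=0\ \ (s-p\text{ even}).$$
For $s\ge p+3$ the last relations are clear, since neither operator changes a row on which the other depends. The first relation in (A5) is a case of (11).

Three cases remain. We conjugate them by $G$, which commutes with the $H_p$. Write $Z_p$ and $Z_p'$ for the two right-hand sides of (13), and put $A=X_p$, $B=X_{p+1}$, $C=X_{p+2}$.

*5a. The case $s=p+2$.* By (11) and (A2), $X_p$ and $X_{p+1}$ commute with $X_{p+2}^T$ and $X_{p+3}^T$. Hence $[Z_p,Z'_{p+2}]=0$.

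*5b. The case $s=p+1$.* Put $S_A=B^2A-[2]BAB+AB^2$, and define $S_C$ in the same way. Since $AC=CA$, expanding gives
$$\begin{aligned}{}[Z_p,Z_{p+1}]&=[AB-QBA,\ BC-Q^{-1}CB]\\&=AB^2C-CB^2A-Q(BABC-BCBA)-Q^{-1}(ABCB-CBAB)\\&=\frac{Q(S_AC-S_CA)+Q^{-1}(AS_C-CS_A)}{[2]}.\end{aligned}$$
This vanishes by (A3).

*5c. The second relation in (A5).* Put $P=AB-QBA$. By (11) and (A1),
$$\begin{aligned}{}[P,A^T]&=[K_p]B-QB[K_p]=-BQ^{K_p},\\ [P,B^T]&=A[K_{p+1}]-Q[K_{p+1}]A=Q^{-K_{p+1}}A.\end{aligned}\tag{A6}$$
Using $Q^{K_p}B^T=QB^TQ^{K_p}$ and $A^TQ^{-K_{p+1}}=Q\,Q^{-K_{p+1}}A^T$, we obtain
$$\begin{aligned}{}[Z_p,Z_p']&=[P,\ B^TA^T-Q^{-1}A^TB^T]\\&=Q^{-K_{p+1}}[A,A^T]+[B,B^T]Q^{K_p}\\&=Q^{-K_{p+1}}[K_p]+[K_{p+1}]Q^{K_p}=[K_p+K_{p+1}].\end{aligned}$$

**6. The relations (2) and (3).** By (1a) and (1b), any two operators $\rho(e_i),\rho(e_j)$ with $i\neq j$ satisfy the hypotheses of step 1. The diagonal matrices are $\rho(h_i-h_{i+1}+\delta_{i0}c)$ and $\rho(h_j-h_{j+1}+\delta_{j0}c)$. This gives (2), and transposition gives (3). Proposition 1 is proved. $\square$

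## References

1. Gel'fand, I.M., Zetlin, M.L.: Finite-dimensional representations of the group of unimodular matrices. Dokl. Akad. Nauk SSSR **71**, 825–828 (1950).

2. Gould, M.D., Isaac, P.S.: Invariants and matrix elements of the quantum group $U_q[gl(n,\mathbb C)]$ revisited. arXiv:1811.00229.

3. Gould, M.D., Links, J., Bracken, A.J.: Matrix elements and Wigner coefficients for $U_q[gl(n)]$. J. Math. Phys. **33**, 1008–1022 (1992).

4. Jimbo, M.: Quantum $R$ matrix related to the generalized Toda system: an algebraic approach. In: Lecture Notes in Physics **246**. Berlin: Springer (1986).

5. Kashiwara, M., Miwa, T., Petersen, J.-U.H., Yung, C.M.: Perfect crystals and $q$-deformed Fock spaces. Selecta Math. (N.S.) **2**, 415–499 (1996) and q-alg/9603025.

6. Levendorskii, S., Soibelman, Y.: Quantum group $A_\infty$. Commun. Math. Phys. **140**, 399–414 (1991).

7. Lusztig, G.: *Introduction to Quantum Groups.* Boston: Birkhäuser (1993), Part VI.

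8. Palev, T.D.: J. Math. Phys. **31**, 579 (1990) (the algebra $gl_\infty$); J. Math. Phys. **31**, 1078–1084 (1990) (the algebra $A_\infty$).

9. Palev, T.D., Stoilova, N.I.: Highest weight representations of the quantum algebra $U_h(gl_\infty)$. J. Phys. A **30**, L699–L705 (1997) and q-alg/9704001.

10. Palev, T.D., Stoilova, N.I.: Irreducible highest weight representations of the quantum algebra $U_h(A_\infty)$. arXiv preprint (July 1998). For an earlier version, with different equation numbers, see q-alg/9709004.

11. Palev, T.D., Stoilova, N.I., Van der Jeugt, J.: Finite-dimensional representations of the quantum superalgebra $U_q[gl(n/m)]$ and related $q$-identities. Commun. Math. Phys. **166**, 367–378 (1994).

12. Ueno, K., Takebayashi, T., Shibukawa, Y.: Gelfand–Zetlin basis for $U_q(gl(N+1))$ modules. Lett. Math. Phys. **18**, 215–221 (1989).
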